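\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Simultaneous approximation on the sphere and the ball]
{A Short Proof of Simultaneous Polynomial Approximation on the Sphere and the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Xu bounded the best polynomial approximation of a function on the unit sphere
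or the unit ball by that of its $r$th angular derivatives. We give a short proof of
their theorem for all $r$ and all $1\le p\le\infty$. It uses one multiplier lemma and
the inequalities of Bernstein and Landau in one variable. No modulus of smoothness,
$K$-functional, Jackson theorem or kernel localization is needed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DX11}, Dai and Xu studied Sobolev spaces on the unit sphere $\sph$ and the
unit ball $\BB^d$ that are built from the angular derivatives
$D_{i,j}=x_i\partial_j-x_j\partial_i$. Their main result on the sphere,
\cite[Theorem 3.4]{DX11}, is the estimate
\begin{equation}\label{eq:intro}
  E_{2n}(f)_p\le c\,n^{-r}\max_{1\le i<j\le d}E_n(D_{i,j}^rf)_p,\qquad 1\le p\le\infty,
\end{equation}
for the error of best polynomial approximation, together with the statement that a
single polynomial $V_nf$ gives near best approximation to all the derivatives
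$D_{i,j}^rf$. Its counterpart on the ball is \cite[Theorem 5.3]{DX11}. The difficulty
in \eqref{eq:intro} is that only pure powers of the $D_{i,j}$ occur. These operators do
not commute with each other, and iterating the case $r=1$ produces mixed derivatives.

The proof in \cite{DX11} reduces \eqref{eq:intro} to the Jackson theorem of
\cite{DX10} for a modulus of smoothness defined by rotations in the coordinate planes;
see also \cite[Chapter 4]{DXbook}. That theorem carries the work. It requires a
pointwise localization estimate for the kernel of $V_n$. It then requires a bound for a
double integral by the first order modulus \cite[Lemma 3.2]{DX10}, obtained by
factoring rotations into Euler angles and by estimates in local coordinates. Finally,
it reaches higher orders by an induction with Marchaud's inequality, which goes back to
Ditzian \cite{Di04}. The Jackson theorems of \cite{Di04,DD} involve all small rotations
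and so do not directly give \eqref{eq:intro}. For $p=2$, estimates of a similar kind on
the ball were derived from explicit orthogonal bases in \cite{PX}.

In the present paper we prove both theorems directly. The idea is to enter at order
two, where the Laplace--Beltrami operator $\Delta_0=\sum_{i<j}D_{i,j}^2$ contains only
pure powers. If $g$ is a sum of spherical harmonics with degrees between $n$ and $4n$,
then $\|\Delta_0g\|_p\ge c\,n^2\|g\|_p$, and hence $\|D_{i,j}^2g\|_p\ge c\,n^2\|g\|_p$
for one pair $(i,j)$. Once this pair is fixed, the problem has only one variable.
Bernstein's inequality takes us down to order one, and Landau's inequality takes us up
to every order $r$. Summing over dyadic blocks gives \eqref{eq:intro}.

The tools are classical, and what we contribute is this way of combining them. The
lower bound for $\Delta_0$ is an inequality of Bohr--Favard type; see \cite{Ka} and,
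for sharp constants in the uniform norm, \cite{So}. Our use of Landau's inequality
plays the part of Ditzian's induction. The commutation of $V_n$ with $D_{i,j}$ and the
passage from the sphere to the ball follow \cite{DX10,DX11}. We include proofs of all
these steps, and quote only textbook facts on the sphere and Bernstein's inequality for
trigonometric polynomials. The results of \cite{DX11} on Lipschitz spaces are not
treated here.

Section 2 contains two lemmas on the sphere, and Section 3 proves the theorem there.
Section 4 sets up the notation on the ball, and Section 5 deduces the theorem on the
ball.

The letter $c$ stands for a positive constant, not always the same, that depends at
most on $d$, $r$, the cut-off function $\eta$ and, on the ball, the weight. All
measures are normalized to have total mass one.

\section{Polynomial approximation on the sphere: Preliminaries}

Let $d\ge2$, let $\sigma$ be the surface measure on $\sph$, and let $\|\cdot\|_p$ be
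the norm of $L^p(\sph)$, $1\le p\le\infty$. We write $\Pi_n^d$ for the polynomials of
degree at most $n$ in $d$ variables, and
$$
   E_n(f)_p:=\inf_{P\in\Pi_n^d}\|f-P\|_p .
$$

\subsection{Spherical harmonics and multipliers}
Let $\CH_k^d$ be the space of spherical harmonics of degree $k$. On the sphere,
$\Pi_n^d$ is the orthogonal sum of $\CH_0^d,\dots,\CH_n^d$. The projection onto
$\CH_k^d$ has the form
$$
   \proj_kf(x)=\int_{\sph}f(y)Z_k(\la x,y\ra)\,d\sigma(y),
$$
where the polynomials $Z_k$ are generated by the Poisson kernel
\cite[Chapter IV, \S2]{SW}:
\begin{equation}\label{eq:poisson}
  \sum_{k=0}^\infty Z_k(\cos\theta)z^k
  =\frac{1-z^2}{(1-2z\cos\theta+z^2)^{d/2}},\qquad |z|<1.
\end{equation}
For a compactly supported function $\psi$ on $[0,\infty)$ and $n\in\NN$, put
$$
   M_{\psi,n}f:=\sum_{k=0}^\infty\psi(k/n)\proj_kf .
$$

The next lemma is the standard way of bounding multipliers by Ces\`aro means; compare
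\cite{BC,Di98}. The positivity used in its proof is due to Kogbetliantz \cite{Ko}, and
the idea of reading it off from a generating function is found in \cite{AP}.

\begin{lem}\label{lem:mult}
If $\psi\in C^\infty[0,\infty)$ vanishes on $[8,\infty)$, then
$$
  \|M_{\psi,n}f\|_p\le c\,\|\psi^{(d+1)}\|_\infty\|f\|_p,\qquad n\in\NN,\quad 1\le p\le\infty .
$$
\end{lem}

\begin{proof}
Define $A_k$ by $\sum_kA_kz^k=(1-z)^{-d-1}\sum_kZ_kz^k$. By \eqref{eq:poisson} and the
expansion $-\log(1-2z\cos\theta+z^2)=2\sum_{\ell\ge1}z^\ell\cos(\ell\theta)/\ell$,
$$
  \sum_{k=0}^\infty A_k(\cos\theta)z^k
  =(1+z)\exp\Big(d\sum_{\ell=1}^\infty\frac{1+\cos\ell\theta}{\ell}\,z^\ell\Big).
$$
Hence $A_k\ge0$ on $[-1,1]$. Since $Z_0=1$ and the other $Z_k$ have mean zero,
$\int A_k(\la x,y\ra)\,d\sigma(y)=\binom{k+d}{d}$. This number is therefore the norm,
on every $L^p$, of the operator with kernel $A_k(\la x,y\ra)$. Summation by parts gives
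$$
  \sum_k\psi(k/n)Z_k=\sum_{k<8n}b_kA_k,\qquad
  b_k:=\sum_{\ell=0}^{d+1}(-1)^\ell\binom{d+1}{\ell}\psi\Big(\frac{k+\ell}{n}\Big).
$$
It remains to note that $|b_k|\le n^{-d-1}\|\psi^{(d+1)}\|_\infty$ and
$\sum_{k<8n}\binom{k+d}{d}\le c\,n^{d+1}$.
\end{proof}

Fix $\eta\in C^\infty[0,\infty)$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$,
and let $V_n:=M_{\eta,n}$. Then $V_nf\in\Pi_{2n-1}^d$, and $V_n$ fixes $\Pi_n^d$. By
Lemma \ref{lem:mult},
\begin{equation}\label{eq:near}
   \|f-V_nf\|_p\le c\,E_n(f)_p,\qquad f\in L^p(\sph).
\end{equation}
In particular, $V_nf\to f$ in norm if $p<\infty$ or if $f$ is continuous.

\subsection{Angular derivatives}
For $1\le i<j\le d$ let $D_{i,j}:=x_i\partial_j-x_j\partial_i$. These operators map
$\Pi_n^d$ into itself. Expanding the squares gives
$\sum_{i<j}D_{i,j}^2=\|x\|^2\Delta-R(R+d-2)$, where $R=\sum_ix_i\partial_i$. Thus
$\Delta_0:=\sum_{i<j}D_{i,j}^2$ satisfies
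\begin{equation}\label{eq:eigen}
   \Delta_0Y=-k(k+d-2)Y,\qquad Y\in\CH_k^d .
\end{equation}

The following are the inequalities of Bernstein and Landau along the orbits of a
rotation. For more general forms, see \cite{Pe} and \cite{KR}.

\begin{lem}\label{lem:one}
Let $D=D_{i,j}$, $g\in\Pi_N^d$ and $1\le p\le\infty$. Then
$$
   \|Dg\|_p\le N\|g\|_p\qquad\text{and}\qquad \|Dg\|_p^2\le4\,\|g\|_p\|D^2g\|_p .
$$
\end{lem}

\begin{proof}
Let $Q_t$ be the rotation by the angle $t$ in the $(x_i,x_j)$-plane. For each $x$, the
function $T(t)=g(Q_tx)$ is a trigonometric polynomial of degree at most $N$, and
$T^{(k)}(t)=(D^kg)(Q_tx)$. Bernstein's inequality \cite[Chapter X, \S3]{Zy} states that
$\|T'\|_{L^p[0,2\pi]}\le N\|T\|_{L^p[0,2\pi]}$. Taking the $L^p$ norm in $x$ and using
the rotation invariance of $\sigma$, we get the first inequality. Next, Taylor's
formula
$$
   g\circ Q_t-g=t\,Dg+\int_0^t(t-s)\,(D^2g)\circ Q_s\,ds
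$$
shows that $t\|Dg\|_p\le2\|g\|_p+\frac12t^2\|D^2g\|_p$ for all $t>0$. Optimizing in $t$
gives the second inequality.
\end{proof}

\section{Simultaneous approximation on $\sph$}

We begin with the estimate on which everything rests.

\begin{prop}\label{prop:key}
Let $n\in\NN$, $1\le p\le\infty$ and $g\in\CH_n^d\oplus\dots\oplus\CH_{4n}^d$. There is
a pair $i<j$ such that, for every $r\in\NN$,
$$
    \|g\|_p\le c\,n^{-r}\|D_{i,j}^rg\|_p .
$$
\end{prop}

\begin{proof}
We may assume that $g\ne0$. The function
$$
   \psi(s):=\frac{\eta(s/4)-\eta(2s)}{s\,\big(s+\frac{d-2}{n}\big)}
$$
is supported in $[\frac12,8]$, and each of its derivatives is bounded uniformly in $n$.
For $n\le k\le4n$ we have $\psi(k/n)=n^2/(k(k+d-2))$, so that
$n^2g=-M_{\psi,n}\Delta_0g$ by \eqref{eq:eigen}. Choose $D=D_{i,j}$ for which
$\|D^2g\|_p$ is largest, and put $a_k:=\|D^kg\|_p$. By Lemma \ref{lem:mult} and the
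first inequality of Lemma \ref{lem:one}, applied to $Dg\in\Pi_{4n}^d$,
$$
    n^2a_0\le c\,\|\Delta_0g\|_p\le c\,a_2\le c\,n\,a_1 .
$$
Thus $a_1/a_0\ge\delta n$, where $\delta>0$ depends only on $d$ and $\eta$. The second
inequality of Lemma \ref{lem:one} gives $a_k^2\le4a_{k-1}a_{k+1}$ for $k\ge1$. By
induction, all $a_k$ are positive and $a_{k+1}/a_k\ge4^{-k}\delta n$. Multiplying these
inequalities for $0\le k<r$ yields $a_r\ge2^{-r(r-1)}(\delta n)^ra_0$.
\end{proof}

\begin{defn}[\cite{DX11}]
The space $\CW_p^r(\sph)$ consists of those $f\in L^p(\sph)$ for which every
$D_{i,j}^rf$ belongs to $L^p(\sph)$, the derivative being defined by
\begin{equation}\label{eq:weak}
  \int_{\sph}(D_{i,j}^rf)\,\phi\,d\sigma=(-1)^r\int_{\sph}f\,D_{i,j}^r\phi\,d\sigma,
  \qquad\phi\in C^\infty(\sph).
\end{equation}
For $p=\infty$ we require $f$ to be continuous.
\end{defn}

In \cite{DX11} the derivatives are also continuous when $p=\infty$; we shall not need
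this.

\begin{thm}\label{thm:sphere}
Let $r,n\in\NN$, $1\le p\le\infty$ and $f\in\CW_p^r(\sph)$. Then
\begin{equation}\label{eq:main}
  E_{2n-1}(f)_p\le\|f-V_nf\|_p\le c\,n^{-r}\max_{1\le i<j\le d}E_n(D_{i,j}^rf)_p
\end{equation}
and
\begin{equation}\label{eq:simul}
  \|D_{i,j}^r(f-V_nf)\|_p\le c\,E_n(D_{i,j}^rf)_p,\qquad 1\le i<j\le d .
\end{equation}
\end{thm}

\begin{proof}
The kernel of $V_n$ is a polynomial in $\la x,y\ra$. On such a function, $D_{i,j}$
acting in $x$ agrees with $-D_{i,j}$ acting in $y$. Hence \eqref{eq:weak} gives
$D_{i,j}^rV_nf=V_nD_{i,j}^rf$, and \eqref{eq:simul} follows from \eqref{eq:near}.

For $N\ge n$, the polynomial $g_N:=V_{2N}f-V_Nf$ lies in
$\CH_N^d\oplus\dots\oplus\CH_{4N}^d$. By Proposition \ref{prop:key} and
\eqref{eq:simul}, used with $N$ and $2N$,
$$
  \|g_N\|_p\le c\,N^{-r}\max_{i<j}\|D_{i,j}^rg_N\|_p
           \le c\,N^{-r}\max_{i<j}E_n(D_{i,j}^rf)_p .
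$$
Since $f-V_nf=\sum_{k\ge0}g_{2^kn}$ in norm, summing the geometric series proves
\eqref{eq:main}.
\end{proof}

On the sphere, \cite{DX11} defines $E_n$ with polynomials of degree at most $n-1$. The
left side of \eqref{eq:main} is thus the quantity called $E_{2n}(f)_p$ there, and our
right sides are no larger than theirs. So Theorem \ref{thm:sphere} contains
\cite[Theorem 3.4]{DX11}. Replacing $n$ by $\lceil n/2\rceil$ in \eqref{eq:main}, we
also obtain the Jackson inequality for differentiable functions.

\begin{cor}
If $f\in\CW_p^r(\sph)$ and $n\in\NN$, then
$E_n(f)_p\le c\,n^{-r}\max_{i<j}\|D_{i,j}^rf\|_p$.
\end{cor}

\section{Polynomial approximation on $\BB^d$: Preliminaries}

Let $d,m\in\NN$, $\mu=\frac{m-1}2$ and $W_\mu(x):=(1-\|x\|^2)^{\mu-1/2}$. For $f$ on
$\BB^d$, set $\wt f(x,x_{d+1}):=f(x)$. We write $\|\cdot\|_{p,\mu}$ for the norm of
$L^p(\BB^d,W_\mu)$. We write $\|\cdot\|_{p,*}$ for the norm of
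$L^p(\BB^{d+1},W_{\mu-1/2})$ if $m\ge2$, and for that of $L^p(\Sp^d)$ if $m=1$. The
distances to $\Pi_n^d$ and to $\Pi_n^{d+1}$ in these two norms are denoted by
$E_n(\cdot)_{p,\mu}$ and $E_n(\cdot)_{p,*}$. Let $\proj_k^\mu$ be the projection onto
the orthogonal polynomials of degree $k$ for $W_\mu$, and let
$$
    V_n^\mu f:=\sum_{k=0}^{\infty}\eta(k/n)\proj_k^\mu f\in\Pi_{2n-1}^d .
$$

\subsection{Lifting to a sphere}
For $k<d+m$, the first $k$ coordinates $u$ of a point of $\Sp^{d+m-1}$ have, under
$\sigma$, a density proportional to $(1-\|u\|^2)^{(d+m-k-2)/2}$. Taking $k=d$ and
$k=d+1$, we see that $\|\cdot\|_{p,\mu}$ and $\|\cdot\|_{p,*}$ are the restrictions of
the norm of $L^p(\Sp^{d+m-1})$ to functions of $x$ and of $(x,x_{d+1})$, respectively.
We regard all such functions as functions on $\Sp^{d+m-1}$. In particular, $f$ and
$\wt f$ are both identified with
$$
    F(x,x'):=f(x),\qquad (x,x')\in\Sp^{d+m-1},\quad x\in\BB^d,\quad x'\in\RR^m .
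$$

\begin{lem}\label{lem:lift}
If $f\in L^1(\BB^d,W_\mu)$, then $V_nF(x,x')=V_n^\mu f(x)$.
\end{lem}

\begin{proof}
Like $F$, the polynomial $S_k:=\sum_{\ell\le k}\proj_\ell F$ is invariant under the
group $O(m)$ acting on $x'$. It can therefore be written in terms of $x$ and
$\|x'\|^2=1-\|x\|^2$, and so belongs to $\Pi_k^d$. Since $F-S_k$ is orthogonal to
$\Pi_k^{d+m}\supset\Pi_k^d$, we have $S_k=\sum_{\ell\le k}\proj_\ell^\mu f$. Hence
$\proj_kF=\proj_k^\mu f$ for all $k$.
\end{proof}

\subsection{Derivatives}
For $f\in C^r(\BB^d)$, our identification gives
\begin{equation}\label{eq:der}
  D_{i,j}^rf=D_{i,j}^rF\quad(i<j\le d),\qquad
  D_{i,d+1}^r\wt f=D_{i,d+1}^rF\quad(i\le d).
\end{equation}
For general $f$ we take \eqref{eq:der} as the definition, with the right sides
understood as in \eqref{eq:weak}. By invariance under $O(m)$ and $O(m-1)$, these
derivatives depend only on $x$ and on $(x,x_{d+1})$, respectively. In \cite{DX11} the
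Sobolev space on the ball is a completion of $C^r(\BB^d)$, to which the derivatives are
extended by continuity. Since \eqref{eq:weak} is preserved by limits in $L^p$, the
derivatives obtained in that way agree with ours. The theorem below thus contains
\cite[Theorem 5.3]{DX11}.

\section{Simultaneous approximation on $\BB^d$}

\begin{thm}\label{thm:ball}
Let $\mu=\frac{m-1}2$ with $m\in\NN$, and let $r,n\in\NN$ and $1\le p\le\infty$. Assume
that $f\in L^p(\BB^d,W_\mu)$, with $f$ continuous if $p=\infty$, and that the
derivatives \eqref{eq:der} belong to $L^p$. Then
\begin{align*}
  E_{2n-1}(f)_{p,\mu}&\le\|f-V_n^\mu f\|_{p,\mu}\\
  &\le c\,n^{-r}\Big[\max_{1\le i<j\le d}E_n(D_{i,j}^rf)_{p,\mu}
      +\max_{1\le i\le d}E_n(D_{i,d+1}^r\wt f\,)_{p,*}\Big],
\end{align*}
where the first maximum is absent if $d=1$. Moreover,
\begin{align*}
  \|D_{i,j}^r(f-V_n^\mu f)\|_{p,\mu}&\le c\,E_n(D_{i,j}^rf)_{p,\mu},
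     &&1\le i<j\le d,\\
  \|D_{i,d+1}^r(\wt f-\wt{V_n^\mu f})\|_{p,*}&\le c\,E_n(D_{i,d+1}^r\wt f\,)_{p,*},
     &&1\le i\le d .
\end{align*}
\end{thm}

\begin{proof}
If $d<i<j$, then $D_{i,j}^rF=0$. If $i\le d<j$, then $D_{i,j}^rF$ is obtained from
$D_{i,d+1}^rF$ by interchanging $x_{d+1}$ and $x_j$, which changes neither its norm nor
its best approximation. Hence $F\in\CW_p^r(\Sp^{d+m-1})$, and Theorem \ref{thm:sphere}
applies to $F$, with the maximum in \eqref{eq:main} taken over $i<j\le d+1$ only. By
Lemma \ref{lem:lift}, the left sides of the inequalities so obtained are the ones to be
estimated. For the right sides, the inclusions
$\Pi_n^d\subset\Pi_n^{d+1}\subset\Pi_n^{d+m}$ give
$$
  E_n(D_{i,j}^rF)_p\le E_n(D_{i,j}^rf)_{p,\mu}\quad(j\le d),\qquad
  E_n(D_{i,d+1}^rF)_p\le E_n(D_{i,d+1}^r\wt f\,)_{p,*}.
$$
All three assertions follow.
\end{proof}

\end{document}
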